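\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\red}{{\rm red}}
\newcommand{\nis}{{\rm nis}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\fil}{\operatorname{fil}}
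\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Bloch's formula on singular schemes via local symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{0-cycles, Milnor $K$-theory, singular schemes, local symbols}
\subjclass[2010]{Primary 14C25; Secondary 19D45, 19E15}
\maketitle

\begin{quote}\emph{Abstract.}
We give a direct proof of the theorem of Gupta and Krishna which identifies the Levine--Weibel Chow group of 0-cycles with the top Nisnevich cohomology of the Milnor $K$-theory sheaf. The proof uses neither Riemann--Roch nor any theorem on torsion 0-cycles. It applies to every reduced equidimensional quasi-projective scheme over an infinite perfect field.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The goal of this paper is a simple proof of Bloch's formula for 0-cycles on singular schemes. Gupta and Krishna obtained this formula for two classes of schemes from deep results on torsion in the Chow group. We derive it from Bertini's theorem and computations with symbols, and the hypotheses defining the two classes turn out to be unnecessary. Below we recall the background, state the result and compare the two proofs.

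\subsection{Bloch's formula}
Let $X$ be a quasi-projective scheme of pure dimension $d$ over a field $k$. For smooth $X$, Bloch \cite{Bloch} and Quillen \cite{Quillen} identified $\CH_0(X)$ with the top cohomology of the $d$-th $K$-theory sheaf. Kato \cite{Kato} proved the version with the Milnor sheaf $\sK^M_{d,X}$ and the Nisnevich topology.

For singular $X$, the place of $\CH_0(X)$ is taken by the group $\CH^{LW}_0(X)$ of Levine and Weibel \cite{LW}. Versions of the formula are known for curves \cite{LW}, for schemes with one singular point \cite{Collino} and for surfaces \cite{PW, Levine-1, BKS}. In arbitrary dimension, Gupta and Krishna \cite[Theorem~1.1]{GK} constructed a canonical surjection $\rho_X$ from $\CH^{LW}_0(X)$ onto $H^d_\nis(X,\sK^M_{d,X})$ when $X$ is reduced and $k$ is infinite and perfect. They proved that $\rho_X$ is bijective if $k$ is algebraically closed and $X$ is either affine, or projective and regular in codimension one. The following statement contains their theorem.

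\begin{thm}\label{thm:main}
Let $X$ be a reduced quasi-projective scheme of pure dimension $d\ge0$ over an infinite perfect field $k$. Sending a regular closed point to its cohomology class defines an isomorphism
\[
\rho_X\colon \CH^{LW}_0(X)\xrightarrow{\ \cong\ }H^d_\nis(X,\sK^M_{d,X}).
\]
\end{thm}

To our knowledge, injectivity is new in this generality when $d\ge3$.

\subsection{Comparison with the known proof}
In \cite{GK}, the map $\rho_X$ is composed with an edge map of the Thomason--Trobaugh spectral sequence, and the composite $\CH^{LW}_0(X)\to K_0(X)$ is shown to be injective. For affine $X$, this comes from Krishna's solution of Murthy's conjecture \cite{Krishna}. For projective $X$, the kernel is torsion by Levine's Riemann--Roch theorem, and the torsion is controlled by the Albanese variety and the Roitman theorem of Krishna and Srinivas \cite{KrS}. A proof of the Riemann--Roch theorem, which was long unpublished, is now available in \cite{Levine-3}. It shows that the kernel is killed by $(d-1)!$, so the torsion theorems are still needed for $d\ge3$. We know of no other proof in these dimensions.

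Our proof uses none of these results. Besides Bertini's theorem and the standard formalism of Milnor $K$-theory and Nisnevich cohomology, it quotes two theorems. The first is the Gersten resolution on smooth schemes, which is used in \cite{GK} as well. The second is the continuity of the norm for complete discretely valued fields.

\subsection{Outline of the proof}
The Cousin complex of $\sK^M_{d,X}$ is an extension of the Gersten complex $G_\bullet$ of $X_{\rm reg}$ by a complex $B_\bullet$ supported on $X_{\rm sing}$. The two are linked by maps $\delta\colon G_q\to B_{q-1}$. In \S\ref{sec:BQ}, we show that $\delta$ is onto and kills a subgroup $L_q\subset G_q$ built from $q$-dimensional analogues of Cartier curves. This reduces the theorem to the case $q=1$ of the inclusion
\[
\Ker(\delta|_{G_q})\subset L_q+\partial G_{q+1}.
\]
We prove this in \S\ref{sec:proof} by descending induction on $q$. The moving lemma of \S\ref{sec:moving} lets us write the class of $\alpha\in G_q$ modulo $L_q+\partial G_{q+1}$ as a sum of local symbols $s_x(\alpha)$, indexed by the singular points of dimension $q-1$. If $\delta\alpha=0$, then by induction $\alpha$ lies in $\partial L_{q+1}$ on a Nisnevich neighborhood of each $x$. A reciprocity law for two-dimensional local rings, proved in \S\ref{sec:symbols}, then gives $s_x(\alpha)=0$.

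Several of the ideas are borrowed. The use of the Cousin complex to construct $\rho_X$ is from \cite[\S3]{GK}, and Lemma~\ref{lem:cycle} is a shortened form of the argument given there. Lemma~\ref{lem:onto} follows the approximation method of Kato and Saito \cite[Theorem~2.5]{KS}. The moving lemma is modeled on those for Cartier curves in \cite{Levine-2} and \cite[Lemma~2.1]{BS}. The local symbols imitate those of Rosenlicht and Serre \cite[Chapter~III]{Serre} and their higher-dimensional versions in \cite{KS}. Lemma~\ref{lem:DS} is a familiar computation with Dennis--Stein symbols \cite{DS}. Step~2 of Proposition~\ref{prop:rec} adapts Tate's lemma on $K_2$ of the fraction field of a Dedekind domain (see \cite[\S13]{Milnor}). We give proofs of all these statements.

\subsection{Notations}
We let $k$ and $X$ be as in Theorem~\ref{thm:main}, and put $S=X_{\rm sing}$ and $U=X\setminus S$. Apart from localizations and henselizations, all schemes are quasi-projective over $k$. Cohomology is Nisnevich cohomology, and $X^h_x=\Spec\sO^h_{X,x}$. We write $K_q$ for the Milnor $K$-group and $\sK$ for $\sK^M_{d,X}$.

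The dimension of a point is that of its closure, and $Y_{(q)}$ is the set of points of $Y$ of dimension $q$. For $y\in Y_{(q)}$ and $z\in Y_{(q-1)}$, let $\Val(y,z)$ be the finite set of discrete valuations of $k(y)$ given by the points over $z$ of the normalization of $\ov{\{y\}}$. For $y\in U_{(q)}$, let $\Val(y)$ be the union of the sets $\Val(y,x)$ with $x\in S_{(q-1)}$. It is again finite.

The structure map of an $X$-scheme $Y$ is denoted by $\pi$, and $Y_S$, $Y_U$ are the preimages of $S$, $U$. We call an $X$-scheme $Z$ \emph{admissible} if it is equidimensional and $Z_U$ is dense in it. We then let $\Sigma(Z)$ be the finite set consisting of the generic points of $Z$ and its codimension one points over $S$. The semilocal ring of $Z_\red$ at $\Sigma(Z)$ is $\sO_{\Sigma(Z)}$. Rational functions on $Z$, and the property of being a unit at a point, always refer to $Z_\red$.

The letter $P$ stands for $\P^r_X$ for some $r\ge0$, with a sheaf $\sO(1)$ which is very ample over $k$. Linear systems are finite-dimensional.

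\section{Preliminaries on 0-cycles and symbols}

This section sets up the two complexes that we shall compare. It also collects some elementary facts about approximation of functions and of symbols.

\subsection{The Gersten complex and the Chow group}
For an $X$-scheme $Y$, put
\[
G_q(Y)=\bigoplus_{y\in (Y_U)_{(q)}}K_q(k(y)).
\]
Tame symbols and norms define a differential $\partial\colon G_{q+1}(Y)\to G_q(Y)$. Our tame symbol sends $\{t,u_1,\dots,u_q\}$ to $\{\bar u_1,\dots,\bar u_q\}$ for a uniformizer $t$ and units $u_j$. A proper $X$-morphism $\phi$ induces a map of complexes $\phi_*$. It is the norm at the points whose dimension is preserved, and zero at the others \cite[Lemma~3.3, Proposition~4.6]{Rost}.

Let $Z\subset Y$ be an admissible subscheme of dimension $q$, with generic points $\eta$. For a tuple $\ba=(a_1,\dots,a_q)$ of invertible rational functions on $Z$, we write
\[
[Z]\{\ba\}=\sum_\eta\length(\sO_{Z,\eta})\,\{a_1(\eta),\dots,a_q(\eta)\}\in G_q(Y).
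\]

\begin{lem}\label{lem:res}
Let $W$ be admissible of dimension $q+1\ge2$. Let $c$ be the component of $\partial([W]\{h,\ba\})$ at a point $y\in(W_U)_{(q)}$.
\begin{enumerate}
\item If the $a_j$ are units at $y$, the ring $\sO_{W,y}$ is Cohen--Macaulay and $h\in\sO_{W,y}$, then $c=\length(\sO_{W,y}/(h))\,\{\ba(y)\}$.
\item If $h$ is a unit at $y$, then $c=\{h(y)\}\cdot\gamma_y(\ba)$. Here $\gamma_y(\ba)\in K_{q-1}(k(y))$ is independent of $h$, and is zero if all $a_j$ are units at $y$.
\end{enumerate}
\end{lem}
\begin{proof}
By the projection formula, the entries that are units at $y$ can be taken out of the tame symbols and norms. This gives (2). In (1), the remaining factor is the multiplicity of $y$ in the divisor of $h$ on the cycle $[W]$. This is the stated length by \cite[Example~1.2.3, Lemma~1.7.2]{Fulton}.
\end{proof}

\begin{defn}
A \emph{Cartier subscheme} of $X$ is a reduced admissible closed subscheme $Z$ which is regularly embedded at the points of $\Sigma(Z)$. Let $L_q(X)\subset G_q(X)$ be generated by the elements $[Z]\{\ba\}$, where $Z$ is Cartier of dimension $q$ and $a_j\in\sO^\times_{\Sigma(Z)}$.
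\end{defn}

The Cartier subschemes of dimension one are the reduced Cartier curves. So the Levine--Weibel Chow group is
\[
\CH^{LW}_0(X)=G_0(X)/\partial L_1(X).
\]
Allowing non-reduced Cartier curves, as in \cite{LW}, gives the same group (see Remark~\ref{remk:nonred}).

\subsection{The Cousin complex}
Let $Y$ be \'etale over $X$, or let $Y=X^h_x$. Consider the coniveau spectral sequence
\[
E_1^{p,i}=\bigoplus_{\operatorname{codim}y=p}H^{p+i}_y(Y,\sK)\ \Rightarrow\ H^{p+i}(Y,\sK).
\]
The Cousin complex is $C_q(Y)=E_1^{d-q,0}$, and we call its differential $D$. The complex $C_\bullet(X^h_x)$ is the colimit of the $C_\bullet(X')$ over the affine Nisnevich neighborhoods $(X',x')$ of $x$. Each such $X'$ may be taken to satisfy the hypotheses of Theorem~\ref{thm:main}, and its singular locus is $X'_S$.

\begin{lem}\label{lem:cousin}
We have $H^d(X,\sK)=C_0(X)/DC_1(X)$. For $1\le q<d$ and $x\in X_{(q-1)}$, the sequence
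\[
C_{q+1}(X^h_x)\to C_q(X^h_x)\to H^{d-q+1}_x(X,\sK)\to0
\]
is exact. The same holds for $q=d$, with $K_d(\sO^h_{X,x})$ as the first term.
\end{lem}
\begin{proof}
Nisnevich cohomological dimension is at most Krull dimension \cite[\S1.2]{KS}. Applied to punctured henselizations, this gives $E_1^{p,i}=0$ for $i>0$. Hence, if $n=\dim Y$, then $E_2^{n,0}=H^n(Y,\sK)$ and $E_2^{n-1,0}$ is a quotient of $H^{n-1}(Y,\sK)$. Apply this to $X$, and to $X^h_x$, which has no higher cohomology.
\end{proof}

On a smooth scheme over an infinite field, the Gersten complex resolves the Milnor $K$-theory sheaf \cite[Theorem~7.1]{Kerz}. Its terms are acyclic for the Nisnevich topology. This identifies $C_\bullet(Y_U)$ with $G_\bullet(Y)$, compatibly with \'etale pull-back. If $B_q(Y)\subset C_q(Y)$ denotes the sum of the terms at points over $S$, we get
\[
C_q=G_q\oplus B_q,\qquad D\alpha=\partial\alpha+\delta\alpha\quad(\alpha\in G_q),
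\]
for a map $\delta\colon G_q\to B_{q-1}$. We write $\delta_x$ for its component at $x$. The composite $G_0(X)\subset C_0(X)\to H^d(X,\sK)$ is the Bloch--Quillen map $\rho_X$ of \cite[\S3.1]{GK}.

\subsection{Choosing functions and equations}

\begin{lem}\label{lem:approx}
Let $z_1,\dots,z_n$ be distinct points of the same dimension on a scheme $Z$, and let $\Delta$ be a finite set of points of larger dimension. Let $c_i\in\sO_{Z,z_i}$ and $M\ge1$. There is a function $c$, regular at all these points, which is congruent to $c_i$ modulo $\fm_{z_i}^M$ for each $i$ and does not vanish at any point of $\Delta$.
\end{lem}
\begin{proof}
Solve the congruences in the semilocal ring at the given points. By prime avoidance, some $c'\in\prod_i\fm_{z_i}^M$ is non-zero at all points of $\Delta$. Add $\lambda c'$ to the solution, for a general $\lambda\in k$.
\end{proof}

A \emph{parameter subscheme} of $P$ is an admissible closed subscheme which is locally defined by as many equations as its codimension. It is Cohen--Macaulay over $U$. Over $S$, its equations need not form a regular sequence.

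\begin{lem}\label{lem:enlarge}
Let $Z\subset P$ be an admissible closed subscheme of codimension $e$, defined by $e$ equations at each point of a finite set $\Delta\subset Z$. For $m\gg0$, there is a linear system in $H^0(P,I_Z(m))$, very ample on $P\setminus Z$, in which $e$ general members define a parameter subscheme that contains $Z$ and equals $Z$ near $\Delta$.
\end{lem}
\begin{proof}
Multiply a linear system generating $I_Z(m-1)$ by a very ample system of sections of $\sO(1)$. As $k$ is infinite, $e$ general members of the product generate $I_Z$ at $\Delta$. Outside $Z$ there are no base points, so they intersect both $P$ and $P_S$ properly there.
\end{proof}

\subsection{Symbols with an entry close to 1}
Let $q\ge1$, and let $T$ be a finite set of distinct normalized discrete valuations of a field $F$. For $N\ge1$, let $\fil^N_TK_q(F)$ be generated by the symbols $\{a_1,\dots,a_q\}$ with $v(a_1-1)\ge N$ for all $v\in T$. We omit $T$ when $F$ comes with a single valuation. In that case, a homomorphism on $K_q(F)$ is called \emph{continuous} if it kills some $\fil^NK_q(F)$. The completion and the henselization of $F$ at $v$ are $F_v$ and $F^h_v$. We quote the following result of Kato. See \cite[Theorem~1.1]{Morrow} for an elementary proof.

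\begin{thm}\label{thm:norm}
If $F'/F$ is a finite extension of complete discretely valued fields with ramification index $e$, then $\Nm_{F'/F}(\fil^{eN}K_q(F'))\subset\fil^NK_q(F)$.
\end{thm}

In the next two lemmas, $R$ is a reduced Noetherian semilocal $k$-algebra. Its total quotient ring $Q$ is a product of fields, and $K_q(Q)$ means the product of their $K$-groups.

\begin{lem}\label{lem:DS}
Let $I$ be an ideal contained in the Jacobson radical of $R$. Let $g_2,\dots,g_q\in R$ be non-zero divisors and let $u\in1+g_2\cdots g_qI$. Then $\{u,g_2,\dots,g_q\}\in K_q(Q)$ is a sum of symbols $\{u_1,\dots,u_q\}$ with $u_1\in1+I$ and all $u_j\in R^\times$.
\end{lem}
\begin{proof}
By induction on $q$, it is enough to treat $\{1-cg,g\}$ with $c\in I$. Choose $\lambda\in k^\times$ such that $1-\lambda g$ is a unit. Replacing $(c,g)$ by $(c/\lambda,\lambda g)$ changes the symbol by $\{1-cg,\lambda\}$, so we can assume that $1-g$ is a unit. The elements $g(1-c)/(1-cg)$ and $(1-g)/(1-cg)$ have sum $1$. The Steinberg relation for them gives
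\[
\{g,1-cg\}=\Big\{\frac{1-c}{1-cg},\frac{1-g}{1-cg}\Big\}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:small}
Assume that $\dim R\le1$ and that $R$ has finite normalization. Let $F$ be a factor of $Q$, and let $T$ be the set of valuations of $F$ defined by the height one primes of the corresponding factor $\widetilde R$ of the normalization. For $N\gg0$, the group $\fil^N_TK_q(F)$, extended by zero to $K_q(Q)$, lies in the image of $K_q(R)$.
\end{lem}
\begin{proof}
If $T$ is empty, then $F$ is a factor of $R$ and the claim is clear. Otherwise, let $J$ be the Jacobson radical of $\widetilde R$, and choose $n\ge1$ with $J^n\times0\subset R$. Let $\ov R$ be the image of $R$ in $F$. The elements $g$ with $n\le v(g)\le n+1$ for all $v\in T$ lie in $\ov R$ and generate $F^\times$. For $N=q(n+1)$, any $q-1$ of them satisfy $J^N\subset g_2\cdots g_qJ^n$. By Lemma~\ref{lem:DS}, every element of $\fil^N_TK_q(F)$ is therefore a sum of symbols with $u_1\in1+J^n$ and $u_j\in\ov R^\times$. Lift $u_1$ to $(u_1,1)\in R^\times$, and lift the other entries to any units of $R$.
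\end{proof}

\begin{lem}\label{lem:split}
Let $\phi\colon K_q(F)\to A$ be a homomorphism which kills $\fil^N_TK_q(F)$. There are unique continuous homomorphisms $\phi_v\colon K_q(F_v)\to A$, for $v\in T$, such that $\phi=\sum_v\phi_v$ on $K_q(F)$.
\end{lem}
\begin{proof}
Let $\Gamma_v=F_v^\times/(1+\fm_v^N)$. By weak approximation, $\phi$ is a multilinear function of $q$ variables in $\prod_v\Gamma_v$. We claim that it vanishes if one variable lies in $\Gamma_v$ and another in $\Gamma'=\prod_{w\ne v}\Gamma_w$. These groups are generated by the elements all of whose components have valuation at least $N$. By weak approximation, any pair of such generators is the image of $(t,1-t)$ for some $t\in F$. The claim follows.

Thus $\phi$ is the sum of its restrictions $\phi_v$ to the groups $\Gamma_v^q$. Given $a\in F_v\setminus\{0,1\}$, choose $t\in F$ close to $a$ at $v$, with $w(t)\ge N$ for $w\neq v$. Then the class of $1-t$ lies in $\Gamma_v$, and the Steinberg relation for $t$ gives $\phi_v(\dots,a,1-a,\dots)=0$. So $\phi_v$ is defined on $K_q(F_v)$. For uniqueness, approximate the entries of a symbol of $F_v$ by elements of $F$ which are close to $1$ at the other valuations.
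\end{proof}

\section{The Bloch--Quillen map}\label{sec:BQ}

We now show that $\rho_X$ descends to the Chow group and is surjective, and we describe its kernel. All of this follows from two properties of $\delta$.

\begin{lem}\label{lem:cycle}
Let $Z\subset X$ be an admissible closed subscheme of dimension $q\ge1$, defined by $d-q$ equations at $x\in(Z_S)_{(q-1)}$. If $u_1,\dots,u_q$ are units at $x$, then $\delta_x([Z]\{\bu\})=0$. In particular, $\delta L_q(X)=0$.
\end{lem}
\begin{proof}
Let $p=d-q$. After shrinking $X$ around $x$, we have $Z=V(f_1,\dots,f_p)$, the $u_j$ lift to units on $X$, and each $Z_i=V(f_1,\dots,f_i)$ is admissible of codimension $i$. Let $X_i=X\setminus V(f_{i+1}\cdots f_p)$. The section $\{f_1,\dots,f_p,\bu\}$ of $\sK$ on $X_0$ defines a cycle $\theta_0\in C_d(X_0)$.

Suppose that $\theta_i\in C_{d-i}(X_i)$ is a cycle supported on $Z_i$. Regard it as an element of $C_{d-i}(X_{i+1})$, and let $\theta_{i+1}$ be its boundary there. Then $\theta_{i+1}$ is a cycle, and it is supported on $Z_{i+1}$ because it vanishes on $X_i$. By Lemma~\ref{lem:res}(1) and induction, the component of $\theta_i$ in $G_{d-i}(X_i)$ is $[Z_i\cap X_i]\{f_{i+1},\dots,f_p,\bu\}$. As the generic points of $Z$ lie in $U$, we conclude that $[Z]\{\bu\}$ is the cycle $\theta_p$.
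\end{proof}

\begin{lem}\label{lem:onto}
The map $\delta\colon G_q(X)\to B_{q-1}(X)$ is surjective for all $q\ge1$. Consequently,
\begin{equation}\label{eqn:reg}
C_{q-1}(X)=G_{q-1}(X)+DC_q(X).
\end{equation}
\end{lem}
\begin{proof}
We use descending induction on $q$, for all $X$ at once. For $q>d$ we have $B_{q-1}=0$. Let $q\le d$, $x\in S_{(q-1)}$ and $\xi\in H^{d-q+1}_x(X,\sK)$. By Lemma~\ref{lem:cousin}, $\xi$ is the boundary of an element of $C_q(X^h_x)$. By the induction hypothesis on Nisnevich neighborhoods of $x$, we can take this element in
\[
G_q(X^h_x)=\bigoplus_{y\in U_{(q)}}\ \bigoplus_{v\in\Val(y,x)}K_q(k(y)^h_v).
\]
Let $\delta_v$ be the restriction of $\delta_x$ to the summand of $v$. We can assume that $\xi=\delta_v\{\ba\}$ for a single symbol $\{\ba\}$ and a single $v\in\Val(y,x)$.

The map $\delta_w$ is continuous for every $w\in\Val(y)$. Indeed, Lemma~\ref{lem:enlarge} gives a parameter subscheme $Z\subset X$ having $\ov{\{y\}}$ as a component of multiplicity one. Let $R$ be the henselian local ring of $Z_\red$ at the center of $w$. By Lemma~\ref{lem:small}, for $N\gg0$ every element of $\fil^NK_q(k(y)^h_w)$ is a sum of elements $[Z]\{\bu\}$ with $u_j\in R^\times$. These have zero boundary by Lemma~\ref{lem:cycle}, applied on a Nisnevich neighborhood.

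Now choose $a'_j\in k(y)^\times$ close to $a_j$ at $v$ and close to $1$ at the other elements of $\Val(y)$. Then $\delta\{\ba'\}=\xi$.
\end{proof}

\begin{prop}\label{prop:BQ}
The map $\rho_X\colon G_0(X)\to H^d(X,\sK)$ is surjective. Its kernel is $\partial(\Ker\delta|_{G_1(X)})$, and this group contains $\partial L_1(X)$.
\end{prop}
\begin{proof}
Surjectivity follows from Lemma~\ref{lem:cousin} and \eqref{eqn:reg} for $q=1$. The case $q=2$ gives $DC_1=DG_1$. So the kernel is $G_0\cap DG_1=\partial(\Ker\delta|_{G_1})$. The last assertion follows from Lemma~\ref{lem:cycle}.
\end{proof}

\section{A moving lemma}\label{sec:moving}

For $1\le q\le d$, we put
\[
A_q=G_q(X)/(L_q(X)+\partial G_{q+1}(X)).
\]
There may be no Cartier curve through a given singular point, but there is always a parameter curve. The next result allows us to use parameter subschemes when computing in $A_q$.

\begin{prop}\label{prop:move}
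Let $1\le q<d$. If $Z\subset P$ is a parameter subscheme of dimension $q$ and $a_1,\dots,a_q\in\sO^\times_{\Sigma(Z)}$, then $\pi_*([Z]\{\ba\})=0$ in $A_q$.
\end{prop}
\begin{proof}
Let $e=d+r-q$ be the codimension of $Z$. Call a constructible subset of $P$ or $X$ \emph{negligible} if it has dimension at most $q-1$ and its part over $S$ has dimension at most $q-2$. Here negative dimension means empty. Closures and images of negligible sets are negligible. A closed subset of an admissible subscheme $Y$ of dimension $q$ is negligible if and only if it misses $\Sigma(Y)$.

Lift the $a_j$ to units of the semilocal ring of $P$ at $\Sigma(Z)\cup\Sigma(P)$. Choose a section $b$ of some $\sO(m_0)$ which is non-zero at these points, such that the $a_j$ are units on $P\setminus V(b)$.

\smallskip
\textbf{STEP 1.} Let $P^\circ\subset P$ be open. Let $Y^\circ\subset P^\circ$ be cut out by general members of $e$ linear systems which are very ample on $P^\circ$, and let $Y$ be its closure in $P$. By Bertini's theorem, $Y$ is admissible of dimension $q$ and generically reduced. Moreover, $Y^\circ$ meets $V(b)$ in a negligible set, because $V(b)$ misses $\Sigma(P)$. We claim that
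\begin{equation}\label{eqn:general}
\pi_*([Y]\{\ba\})\in L_q(X)\quad\text{if $Y\setminus Y^\circ$ is negligible.}
\end{equation}

As $P$ is reduced, it is Cohen--Macaulay outside a closed set of codimension at least two. The scheme $Y^\circ$ meets this set in a negligible set. Next, the subschemes of length two in the fibers of $P^\circ\to X$ form a family of dimension at most $d+2r$, and at most $d+2r-1$ over $S$. Each of them imposes $2e$ independent conditions on our equations. So those contained in $Y^\circ$ form a family of dimension at most $d+2r-2e=2q-d\le q-1$, and at most $q-2$ over $S$.

Hence there is a negligible closed set $E\subset X$ over whose complement the following hold: $Y=Y^\circ$, the $a_j$ are units on $Y$, the scheme $P$ is Cohen--Macaulay along $Y$, and the geometric fibers of $Y\to X$ have length at most one. Over $X\setminus E$, the scheme $Y$ is then regularly embedded in $P$. It is also Cohen--Macaulay there, and hence reduced. The proper map $Y\to X$ is a closed immersion over $X\setminus E$, and a regular one because $P\to X$ is smooth \cite[B.7.6]{Fulton}. Thus the closure of $\pi(Y)\setminus E$ is a Cartier subscheme, and \eqref{eqn:general} follows.

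\smallskip
\textbf{STEP 2.} Apply Lemma~\ref{lem:enlarge} with $\Delta=\Sigma(Z)$ and $m>m_0$, and take general members $\bff=(f_1,\dots,f_e)$. Let $Y_1$ be the closure of $V(\bff)\setminus Z$. Then $[V(\bff)]=[Z]+[Y_1]$. The set $Y_1\cap Z$ misses $\Sigma(Z)$, so \eqref{eqn:general} applies to $Y_1$ with $P^\circ=P\setminus Z$. We also see that $V(\bff,b)$ is negligible.

Next, let $Y_2$ be defined by the equations $f_i+b\lambda_i$, where the $\lambda_i$ are general in a very ample system of sections of $\sO(m-m_0)$. Up to scalars, these equations are general members of linear systems which are very ample on $P^\circ=P\setminus V(b)$. The set $Y_2\cap V(b)=V(\bff,b)$ is negligible, so it contains no component of $Y_2$. Hence \eqref{eqn:general} applies to $Y_2$ as well. It remains to show that $[V(\bff)]\{\ba\}$ and $[Y_2]\{\ba\}$ have the same image in $A_q$.

\smallskip
\textbf{STEP 3.} The equations $f_i+tb\lambda_i$ define a subscheme of $P_U\times\A^1$ whose components have dimension at least $q+1$. Its fibers at $t=0$ and $t=1$ have dimension $q$, so the components meeting them have dimension exactly $q+1$. Remove all components of larger dimension, and let $H$ be the closure in $P\times\P^1$ of what is left. No component of $H$ lies in $V(b)$, since $\dim(V(\bff,b)\times\A^1)\le q$. The function $t/(t-1)$ has the value $1$ at $t=\infty$, so Lemma~\ref{lem:res} gives
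\[
\partial\Big([H]\Big\{\frac{t}{t-1},\ba\Big\}\Big)=[V(\bff)\times0]\{\ba\}-[Y_2\times1]\{\ba\}+\epsilon,
\]
with $\epsilon$ supported on $V(\bff,b)\times\A^1$. The image of this set in $X$ has dimension less than $q$, so $\pi_*\epsilon=0$. Pushing the equation forward to $X$ finishes the proof.
\end{proof}

\section{Local symbols and their reciprocity}\label{sec:symbols}

In this section, we decompose the quotient map $G_q(X)\to A_q$ into local terms. Their sum kills all boundaries. We show that each term separately kills the boundaries of the elements of $L_{q+1}$, even those defined only on a Nisnevich neighborhood.

\subsection{Construction of the symbols}
Let $1\le q\le d$ and $y\in U_{(q)}$. Choose a parameter subscheme $Z\subset X$ having $\ov{\{y\}}$ as a component of multiplicity one, with $Z=X$ if $q=d$. By Lemma~\ref{lem:small}, for $N\gg0$ every element of $\fil^N_{\Val(y)}K_q(k(y))$ is a sum of elements $[Z]\{\bu\}$ with $u_j\in\sO^\times_{\Sigma(Z)}$. These vanish in $A_q$, by Proposition~\ref{prop:move} if $q<d$ and by definition if $q=d$. Lemma~\ref{lem:split} therefore writes the map $K_q(k(y))\to A_q$ as a sum of continuous maps
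\[
s_v\colon K_q(k(y)_v)\to A_q,\qquad v\in\Val(y).
\]

Now let $Y$ be any $X$-scheme and let $z\in(Y_S)_{(q-1)}$. We define the \emph{local symbol} $s_z\colon G_q(Y)\to A_q$ as follows. It is zero if $\dim\pi(z)<q-1$. Otherwise, let $y\in(Y_U)_{(q)}$ and $w\in\Val(y,z)$. Then $\pi(y)$ has dimension $q$, and $w$ lies over some $v\in\Val(\pi(y),\pi(z))$. Let $\Nm_{w/v}$ be the norm between the completions. On the summand $K_q(k(y))$, we put
\[
s_z=\sum_{w\in\Val(y,z)}s_v\circ\Nm_{w/v}.
\]
This depends only on the germ of the $X$-scheme $\ov{\{y\}}$ at $z$.

\begin{lem}\label{lem:symbols}
The local symbols have the following properties.
\begin{enumerate}
\item Given $y$ and $z\in\ov{\{y\}}$, there is an $M$ such that $s_z(\{u\}\cdot\gamma)=0$ for all $u\in1+\fm_z^M$ and $\gamma\in K_{q-1}(k(y))$.
\item For a proper $X$-morphism $\phi\colon Y'\to Y$, the map $s_z\phi_*$ is the sum of the $s_{z'}$ over the points $z'\in Y'_{(q-1)}$ above $z$.
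\item If $Y$ is proper over $X$, then $\sum_zs_z(\alpha)$ is the class of $\pi_*\alpha$ in $A_q$.
\item If $(X',x')$ is a Nisnevich neighborhood of $x\in S_{(q-1)}$, then $s_{x'}(\alpha|_{X'})=s_x(\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:norm}. For (2), let $y'$ and $y=\phi(y')$ both have dimension $q$, as the other points contribute to neither side. By properness, the extensions $w'$ of the valuations $w\in\Val(y,z)$ are exactly the elements of the sets $\Val(y',z')$ with $z'$ above $z$. Normalizations are finite, so $k(y')\otimes_{k(y)}k(y)_w=\prod_{w'|w}k(y')_{w'}$. Now use the base change formula and transitivity for norms. Part (3) holds for $Y=X$ by construction, and follows in general from (2). Part (4) holds because the valuations centered at $x'$ and at $x$ correspond bijectively, with the same completions.
\end{proof}

For the rest of this section, we assume that $q<d$.

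\begin{lem}\label{lem:units}
Let $Z\subset P$ be an admissible subscheme of dimension $q$, defined at $z\in(Z_S)_{(q-1)}$ by as many equations as its codimension. If $u_1,\dots,u_q$ are units at $z$, then $s_z([Z]\{\bu\})=0$.
\end{lem}
\begin{proof}
The statement depends only on germs at $z$, so by Lemma~\ref{lem:enlarge} we can assume that $Z$ is a parameter subscheme. By Lemma~\ref{lem:approx}, choose $u'_j\in\sO^\times_{\Sigma(Z)}$ close to $u_j$ at $z$ and close to $1$ at the other points of $(Z_S)_{(q-1)}$. By Lemma~\ref{lem:symbols}(1) and (3), $s_z([Z]\{\bu\})$ is the class of $\pi_*([Z]\{\bu'\})$. This class is zero by Proposition~\ref{prop:move}.
\end{proof}

\subsection{The reciprocity law}
Let $W$ be admissible of dimension $q+1$, and let $z\in(W_S)_{(q-1)}$. We write $R$ for the two-dimensional local ring of $W_\red$ at $z$, and $\fm$ for its maximal ideal. Let $\Sigma_z$ be the set of points of $\Sigma(W)$ which specialize to $z$, viewed as primes of $R$. Put
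\[
r_z(a_0,\dots,a_q)=s_z\,\partial([W]\{a_0,\dots,a_q\}).
\]
This is multilinear and antisymmetric, and depends only on germs at $z$. By Lemmas~\ref{lem:res}(2) and~\ref{lem:symbols}(1), for each $q$-tuple $\ba$ there is an $M$ such that
\begin{equation}\label{eqn:cont}
r_z(u,\ba)=0\quad\text{for all }u\in1+\fm^M.
\end{equation}

We first show that $r_z$ vanishes after an arbitrarily small change of one entry.

\begin{lem}\label{lem:perturb}
Let $W\subset P$ be a parameter subscheme. Suppose given $h\in R$, an integer $M$, and finitely many $q$-tuples $\ba$ with entries in $\sO^\times_{\Sigma(W)}$. There is an $h'\in\sO^\times_{\Sigma(W)}$, regular at $z$ and congruent to $h$ modulo $\fm^M$, such that $r_z(h',\ba)=0$ for each of these tuples.
\end{lem}
\begin{proof}
Let $E$ be the set of points $z'\ne z$ of $(W_S)_{(q-1)}$ at which some entry of some tuple is not a unit. It is finite. By Lemma~\ref{lem:approx}, choose $h'\in\sO^\times_{\Sigma(W)}$ congruent to $h$ modulo $\fm^M$ and close to $1$ at the points of $E$. Then $r_{z'}(h',\ba)=0$ for $z'\in E$, by \eqref{eqn:cont}.

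At any other point $z'\ne z$, write $h'=h_1/h_2$, where the $h_i\in\sO_{W,z'}$ are non-zero at the points of $\Sigma_{z'}$. Near $z'$ we have $\partial([W]\{h_i,\ba\})=[W\cap V(h_i)]\{\ba\}$. So $r_{z'}(h',\ba)=0$ by Lemma~\ref{lem:units}. Finally, the sum of $r_{z'}(h',\ba)$ over all points, including $z$, is the class of a boundary by Lemma~\ref{lem:symbols}(3). Hence the term at $z$ vanishes too.
\end{proof}

\begin{lem}\label{lem:coprime}
Let $W\subset P$ be a parameter subscheme, and let $h,g_1,\dots,g_q\in R$ be non-zero at the points of $\Sigma_z$. Suppose that no height one prime of $R$ contains both $h$ and $g=g_1\cdots g_q$. Then $r_z(h,\bg)=0$.
\end{lem}
\begin{proof}
We first arrange that all entries come from $\sO^\times_{\Sigma(W)}$. Let $R'$ be the semilocal ring of $W_\red$ at $\{z\}\cup\Sigma(W)$. For any $N$, clearing a denominator of $h$ and multiplying by an approximate inverse of that denominator gives an element of $R'$ with image in $h(1+\fm^N)$. We may add to it any element of the preimage $J\subset R'$ of $h\fm^N$. The minimal primes of $J$ specialize to $z$ and are not in $\Sigma_z$, so $J$ lies in no prime of $\Sigma(W)$. As in Lemma~\ref{lem:approx}, we can therefore make our element non-zero at all points of $\Sigma(W)$. By \eqref{eqn:cont}, it can replace $h$ if $N$ is large. We treat $g_1,\dots,g_q$ in turn in the same way.

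Choose $M$ such that
\begin{equation}\label{eqn:primary}
\fm^M\subset(h)+g\fm.
\end{equation}
By Lemma~\ref{lem:perturb}, there is a $g'_1\equiv g_1\pmod{\fm^{M+1}}$ such that $\bg'=(g'_1,g_2,\dots,g_q)$ satisfies $r_z(h,\bg')=0$. By the same lemma, there is an $h'\equiv h\pmod{\fm^{M+1}}$, as close to $h$ as we wish, with $r_z(h',\bg)=r_z(h',\bg')=0$. So it suffices to prove that
\begin{equation}\label{eqn:four}
r_z(h,\bg)-r_z(h,\bg')-r_z(h',\bg)+r_z(h',\bg')=0.
\end{equation}

By Nakayama's lemma, \eqref{eqn:primary} remains true if we replace $h$ by $h'$, or $g_1$ by $g_1'$, or both. So for each of the four terms, Lemma~\ref{lem:res} gives a decomposition of the form $r_z(h,\bg)=\sigma(h,\bg)+\tau(h,\bg)$, where
\[
\sigma(h,\bg)=s_z([W\cap V(h)]\{\bg\}),\qquad \tau(h,\bg)=\sum_ys_z(\{h(y)\}\cdot\gamma_y(\bg)).
\]
Here $h$ is lifted to $\sO_{W,z}$, and $y$ runs over the height one primes containing $g$.

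If $h'$ is close enough to $h$, Lemma~\ref{lem:symbols}(1) gives $\tau(h',\bg)=\tau(h,\bg)$ and $\tau(h',\bg')=\tau(h,\bg')$. In the ring $(R/(h))_\red$, we have $g'_1/g_1\in1+g_2\cdots g_q\fm$ by \eqref{eqn:primary}. By Lemma~\ref{lem:DS}, $\{\bg'\}-\{\bg\}$ is a sum of symbols of units of this ring. So $\sigma(h,\bg')=\sigma(h,\bg)$ by Lemma~\ref{lem:units}. The same argument gives $\sigma(h',\bg')=\sigma(h',\bg)$. These four equalities imply \eqref{eqn:four}.
\end{proof}

\begin{prop}\label{prop:rec}
Let $W$ be a reduced admissible $X$-scheme of dimension $q+1$, such that $W\to X$ is a local complete intersection morphism at the points of $\Sigma(W)$. Then $r_z(a_0,\dots,a_q)=0$ for all $z\in(W_S)_{(q-1)}$ and all $a_j\in\sO^\times_{\Sigma(W)}$.
\end{prop}
\begin{proof}
We reduce to Lemma~\ref{lem:coprime}. We can assume that $W=\Spec B$ is affine.

\smallskip
\textbf{STEP 1.} The integral closure of $B$ in $\sO_{\Sigma(W)}$ is finite over $B$. It agrees with $B$ at $\Sigma(W)$ and is regular at all other height one primes. By Lemma~\ref{lem:symbols}(2), we can thus assume that $W_U$ is regular in codimension one. Embed $W$ in $\A^r_X\subset P$. This embedding is regular at all points of $W$ of codimension at most one. Indeed, this holds by hypothesis over $S$, and because $W$ and $P$ are regular at the others.

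\smallskip
\textbf{STEP 2.} Call a codimension one point of $W$ \emph{bad} if it is a zero or pole both of $a_0$ and of some $a_j$ with $j\ge1$. We reduce to the case where there are no bad points.

Let $\fp\subset B$ be a bad point. It lies over $U$, so $B_\fp$ is a discrete valuation ring. The fractional ideal $(B:\fp)$ contains an element $t$ with a simple pole at $\fp$, and $t$ is regular at all other codimension one points. After adding a general constant to $t$, both $t$ and $1-t$ are units at $\Sigma(W)$ and at all zeros and poles of $a_0,\dots,a_q$ other than $\fp$. Let $n_j$ be the order of $a_j$ at $\fp$. Since $\{t,1-t\}=0$, we have
\[
\{a_0,\dots,a_q\}=\{a_0t^{n_0},a_1,\dots,a_q\}-n_0\{t,a_1(1-t)^{n_1},\dots,a_q(1-t)^{n_q}\}.
\]
The first symbol on the right has one bad point fewer, and the second has none. The reduction follows by induction.

\smallskip
\textbf{STEP 3.} By Step~1 and Lemma~\ref{lem:enlarge}, there is a parameter subscheme $W'\subset P$ of dimension $q+1$ which contains $W$, and equals $W$ near $\Sigma(W)$ and near the codimension one zeros and poles of $a_1,\dots,a_q$. From now on, $R$ and $\Sigma_z$ refer to $W'$. Extend $a_0$ by $1$ to the new components. Then $[W']\{a_0,\dots,a_q\}=[W]\{a_0,\dots,a_q\}$, however we extend $a_1,\dots,a_q$.

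Let $\Delta$ be the finite set of height one primes of $R$ at which $a_0$ is not a unit. These lie on $W$. By Step~2 and the choice of $W'$, none of them is in $\Sigma_z$ or is a zero or pole of $a_1,\dots,a_q$. So for $j\ge1$, the function $a_j$ lifts to a unit of the semilocalization of $R$ at $\Delta\cup\Sigma_z$. Write this lift as $g_j/g_j^*$, with $g_j,g^*_j\in R$ non-zero at the points of $\Delta\cup\Sigma_z$.

The function $a_0$ is a unit at $\Sigma_z$ and at the height one primes containing $\prod_jg_jg_j^*$. So $a_0=h/h^*$, with $h,h^*\in R$ non-zero at all these primes. By multilinearity, $r_z(a_0,\dots,a_q)$ is a sum of terms which vanish by Lemma~\ref{lem:coprime}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We can now carry out the induction described in the introduction.

\begin{thm}\label{thm:kernel}
Let $1\le q\le d$. If $\alpha\in G_q(X)$ and $\delta\alpha=0$, then $\alpha\in L_q(X)+\partial G_{q+1}(X)$.
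\end{thm}
\begin{proof}
We use descending induction on $q$, for all $X$ at once. By Lemma~\ref{lem:symbols}(3), it is enough to show that $s_x(\alpha)=0$ for each $x\in S_{(q-1)}$.

Let $q=d$. By its definition, $s_x$ factors through $G_d(X^h_x)$. By Lemma~\ref{lem:cousin}, the image of $\alpha$ in this group is a sum of symbols $\{\bu\}$ of units of $\sO^h_{X,x}$. Choose $u'_j\in\sO^\times_{\Sigma(X)}$ close to $u_j$ at $x$ and close to $1$ at the other points of $S_{(d-1)}$. By continuity, $s_x\{\bu\}$ is the class of $[X]\{\bu'\}\in L_d(X)$, which is zero.

Let $q<d$. By Lemma~\ref{lem:cousin}, there is an affine Nisnevich neighborhood $(X',x')$ of $x$ such that $\alpha|_{X'}=D\beta$ for some $\beta\in C_{q+1}(X')$. By \eqref{eqn:reg}, we can take $\beta$ in $G_{q+1}(X')$. Then $\partial\beta=\alpha|_{X'}$ and $\delta\beta=0$. By induction, $\beta\in L_{q+1}(X')+\partial G_{q+2}(X')$, and hence $\alpha|_{X'}\in\partial L_{q+1}(X')$. As $X'\to X$ is \'etale, Proposition~\ref{prop:rec} applies to the Cartier subschemes of $X'$ of dimension $q+1$. Together with Lemma~\ref{lem:symbols}(4), it gives $s_x(\alpha)=s_{x'}(\alpha|_{X'})=0$.
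\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d=0$, both groups are free on the points of $X$. Let $d\ge1$. By Proposition~\ref{prop:BQ}, the map $\rho_X\colon G_0(X)\to H^d(X,\sK)$ is surjective, and its kernel $\partial(\Ker\delta|_{G_1(X)})$ contains $\partial L_1(X)$. By Theorem~\ref{thm:kernel}, this kernel is contained in $\partial(L_1(X)+\partial G_2(X))=\partial L_1(X)$.
\end{proof}

\begin{remk}\label{remk:nonred}
Lemma~\ref{lem:cycle} does not assume that $Z$ is reduced. So the relations given by non-reduced Cartier curves also lie in the kernel of $\rho_X$, which we have shown to be $\partial L_1(X)$. Hence the Chow group is the same whether or not such curves are allowed.
\end{remk}

\end{document}
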